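# Randomization Inference under Hidden Bias with Staggered Adoption of Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies inference on treatment effects when units adopt treatment at different times and the timing is confounded by unobserved characteristics. Adoption times are assumed to follow a Cox model with observed time-varying covariates and a hidden unit-level covariate. The hidden covariate may multiply the hazard by up to $\Gamma$ and may be related to the outcomes in any way. The coefficients and the baseline hazard are unknown and need not be identified. Outcomes are bounded and do not anticipate treatment, but are otherwise unrestricted. We first invert randomization tests to obtain confidence sets that are valid in finite samples. Our main result shows that, for every finite $\Gamma$, the resulting intervals for average effects on the treated have length $n^{-1/2+o(1)}$, uniformly over finite populations of $n$ units. In particular, the test of no effect has infinite design sensitivity. We also show that the $o(1)$ in the exponent cannot be removed and that some bound on the hidden bias is necessary. The proof rests on a Liouville theorem for the complex curve on which two Laplace transforms are equal.

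## 1 Introduction

This paper studies inference in observational panels in which units take up a permanent treatment at different dates. The main concern in such studies is that early and late adopters differ in unrecorded ways. Difference-in-differences (Callaway and Sant'Anna, 2021) and synthetic controls (Abadie et al., 2010) address it by restricting the untreated outcomes. Design-based methods leave the outcomes free, but assume that timing is randomized (Athey and Imbens, 2022; Roth and Sant'Anna, 2023; Chen, 2026) or unconfounded. Shaikh and Toulis (2021) take the last route. They model adoption times with a Cox model and obtain an asymptotically valid test of no effect from the identity of the first adopter.

We keep their Cox model and drop unconfoundedness. The hazard of each unit is multiplied by an unobserved constant in $[1,\Gamma]$, which may depend arbitrarily on the untreated outcomes of all units at all dates. This is a sensitivity model in the sense of Rosenbaum (1987). With a binary treatment, such a model leads to bounds that do not shrink with the sample size, and power vanishes once $\Gamma$ exceeds a threshold called the design sensitivity (Rosenbaum, 2004).

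Our main result is that neither happens under staggered adoption. For every finite $\Gamma$, a confidence set that is valid in finite samples determines the distribution of untreated outcomes in every adoption cohort to within $n^{-1/2+o(1)}$. We assume no parallel trends, factor structure, homogeneity of effects, or independence of outcomes across units. The information comes from the dates at which the units that are still untreated go on to adopt, and it is enough to distinguish on the order of $\log n$ such dates. A lower bound shows that the rate $n^{-1/2}$ itself is unattainable for any $\Gamma>1$.

The closest earlier idea is the timing-of-events approach of Abbring and van den Berg (2003), who use the timing of treatment to separate its effect from selection. Their results concern identification, and their outcome is a duration with its own mixed proportional hazards model. We have no outcome model and obtain uniform rates. Our rate resembles those for extrapolating entire functions (Batenkov et al., 2019), but such results require the points of evaluation to be known. Here those points are values of the cumulative baseline hazard, which in general cannot be estimated consistently. Overcoming this is the main mathematical contribution of the paper.

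Section 2 gives the setup. Section 3 states the finite-sample result, the rate and the lower bounds. Section 4 discusses implementation, hidden covariates that vary over time, and other related work. Section 5 concludes. All proofs are in the Appendix.

## 2 Setup and Notation

There are units $i=1,\dots,n$ and periods $1,\dots,t_{\max}$. Unit $i$ adopts treatment at time $T_i>0$. Its covariates in period $k$ are $X_{i,k}\in[-1,1]^d$, and $X_i=(X_{i,1},\dots,X_{i,t_{\max}})$. We allow $d=0$, and we hold $d$ and $t_{\max}$ fixed as $n$ grows. The indicators $1\{T_i>t\}$ are observed on the grid
$$\mathbb G_n=\{0,1/K_n,2/K_n,\dots,t_{\max}\},$$
where $K_n$ is a positive integer. Recorded adoption dates may therefore be tied or censored.

We study effects up to an integer date $s$ with $1\le s<t_{\max}$. Let $Y_{i,t}$ be the observed outcome and $Y_{i,t}(\infty)$ the outcome in the absence of treatment. Both take values in $[0,1]$. For statements about distribution functions this costs nothing, since outcomes may be transformed monotonically. Write $Y$ and $Y^\infty$ for the corresponding $n\times s$ arrays, and put
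$$A(t,x)=\int_0^t\exp(x_{\lceil v\rceil}'\beta)\,d\Lambda(v).$$

**Assumption 2.1** (*No Anticipation*). $Y_{i,t}=Y_{i,t}(\infty)$ whenever $t<T_i$.

**Assumption 2.2** (*Proportional Hazards with Hidden Bias*). There are unobserved $U_1,\dots,U_n\in[0,\log\Gamma]$ such that, given $\mathcal F_n=(Y^\infty,(X_i,U_i)_{i\le n})$, the adoption times are independent and
$$P\{T_i>t\mid\mathcal F_n\}=\exp\{-e^{U_i}A(t,X_i)\},\qquad 0\le t\le t_{\max}.\tag{1}$$
Here $\beta$ is an unknown element of a known compact set $\mathbb B$, and $\Lambda(t)=\int_0^t\lambda$ for an unknown integrable $\lambda\ge0$.

The hazard of unit $i$ is thus $\lambda(t)\exp(X_{i,\lceil t\rceil}'\beta+U_i)$. The case $\Gamma=1$ is the adoption model of Shaikh and Toulis (2021). Any bounded effect of time-invariant characteristics, whatever its functional form, can be absorbed in $U_i$. The treated outcomes are unrestricted, so selection on gains is allowed.

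The last assumption is used only for the rate.

**Assumption 2.3** (*Later Adopters*). For a constant $a>0$:

(a) $\Lambda(t_{\max})\le1/a$;

(b) for some period $k>s$, $\lambda\ge a$ on a subset of $(k-1,k]$ of measure at least $a$;

(c) $a\log n\le K_n\le n$.

Parts (a) and (b) hold for some $a$ whenever $\lambda$ is fixed and adoption in $(s,t_{\max}]$ has positive probability. The upper bound in (c) can always be met by coarsening the data.

Our main targets are cohort-by-date average effects. For integers $0\le t_0<t_1\le t\le s$, let $N$ be the number of units with $t_0<T_i\le t_1$, and if $N>0$ let
$$\tau(t_0,t_1,t)=\frac1N\sum_{i:\,t_0<T_i\le t_1}\{Y_{i,t}-Y_{i,t}(\infty)\}.\tag{2}$$
Event-study parameters are weighted averages of these.

## 3 Main Results

Call an array $y\in[0,1]^{n\times s}$, with rows $y_i$, *compatible* if $y_{i,t}=Y_{i,t}$ whenever $t<T_i$. Call $\theta=(\beta,\Lambda,u_1,\dots,u_n)$ a *design*. Let $\Theta_\Gamma$ be the set of designs allowed by Assumption 2.2, and let $P_\theta$ be the law of adoption times $T^*=(T_1^*,\dots,T_n^*)$ drawn from (1) under $\theta$.

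To test $Y^\infty=y$, let $\mathcal G_n$ be the class of functions
$$g(X_i,y_i)=1\{p(X_i)\ge0,\ q(X_i)\ge0,\ y_i\ge w\}.$$
Here $p$ and $q$ are real polynomials of degree at most $(\log n)^2$, $w\in[0,1]^s$, and the last inequality is coordinatewise. Define
$$S_n(T,y,\theta)=\max_{t\in\mathbb G_n}\ \sup_{g\in\mathcal G_n}\Big|\frac1n\sum_{i=1}^n g(X_i,y_i)\big(1\{T_i>t\}-P_\theta\{T_i^*>t\}\big)\Big|.\tag{3}$$
Without covariates this is a Kolmogorov–Smirnov statistic. The worst-case randomization $p$-value and the confidence set are
$$\hat p_n(y)=\sup_{\theta\in\Theta_\Gamma}P_\theta\{S_n(T^*,y,\theta)\ge S_n(T,y,\theta)\},\qquad \hat C_n=\{y\text{ compatible}:\hat p_n(y)>\alpha\}.\tag{4}$$
The interval for (2) is the smallest one containing all values obtained by substituting some $y\in\hat C_n$ for $Y^\infty$. The test of no effect rejects when $Y\notin\hat C_n$.

**Theorem 3.1.** *Under Assumptions 2.1 and 2.2, $P\{Y^\infty\in\hat C_n\mid\mathcal F_n\}\ge1-\alpha$ for every $n$. Hence the intervals for all the effects (2) cover simultaneously with probability at least $1-\alpha$, and the test of no effect has level $\alpha$.*

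This follows from the usual logic of sensitivity analysis. The real question is whether any information survives a supremum over more than $n$ nuisance parameters. To answer it, measure the distance between two arrays by
$$\Delta_n(y,y')=\max_{t\in\mathbb G_n}\ \sup_{w\in[0,1]^s}\Big|\frac1n\sum_{i=1}^n1\{T_i>t\}\big(1\{y_i\ge w\}-1\{y_i'\ge w\}\big)\Big|.$$

**Theorem 3.2.** *For every $\Gamma<\infty$ there is a sequence $r_n=n^{-1/2+o(1)}$, depending only on $(\Gamma,\mathbb B,d,t_{\max},a)$, such that under Assumptions 2.1–2.3, for every $\alpha\ge n^{-2}$ and every value of $\mathcal F_n$,*
$$P\big\{\Delta_n(y,Y^\infty)\le r_n\text{ for all }y\in\hat C_n\ \big|\ \mathcal F_n\big\}\ge1-n^{-2}.$$
*On this event, the interval for (2) has length at most $4r_n\,n/N$, and the test of no effect rejects whenever $\Delta_n(Y,Y^\infty)>r_n$.*

The test is therefore consistent, at every finite $\Gamma$, against every effect that changes the limiting joint distribution of outcomes and adoption times. It also detects average effects of size $n^{-1/2+\delta}$ for any $\delta>0$.

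To see why the effects are identified, suppose that units are i.i.d. and $d=0$. Put
$$M(z)=E[\exp(-e^{U}z)],\qquad G(z)=E[Y_s(\infty)\exp(-e^{U}z)].$$
For $t\ge s$, the data reveal both $M(\Lambda(t))=P\{T>t\}$ and $G(\Lambda(t))=E[Y_s1\{T>t\}]$. They therefore reveal the real-analytic function $G\circ M^{-1}$ on an interval. Its value at $1$ is $E[Y_s(\infty)]$.

This argument does not give the rate. The function $G\circ M^{-1}$ generally has branch points in the complex plane, and continuation within a bounded domain loses a power of the noise level (Demanet and Townsend, 2019). The function $G$ is entire and could be extrapolated almost without loss, but that would require knowing $\Lambda$. When $Y(\infty)$ is independent of $U$, for instance, every distribution of $U$ fits the data for a suitable $\Lambda$.

We must therefore compare two explanations $(M_1,G_1)$ and $(M_2,G_2)$ whose time scales may be far apart. Their discrepancy $G_1(z_1)-G_2(z_2)$ lives on the complex curve $M_1(z_1)=M_2(z_2)$. Lemma A.1 implies that its size, measured as a power of $n$, is the same everywhere on a component of this curve. Agreement to order $n^{-1/2}$ after date $s$ then forces agreement to nearly the same order before it.

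We next show that the theorem is close to the best possible. Let $d=0$, $\Gamma>1$, $\alpha<1/2$, and $\tau_n=n^{-1}\sum_i\{Y_{i,s}-Y_{i,s}(\infty)\}$. Call an interval *honest* if it covers $\tau_n$ with probability at least $1-\alpha$ whenever Assumptions 2.1 and 2.2 hold.

Under the distribution $P_0$, let units be i.i.d., with $\lambda\equiv1$ and $e^U$ uniform on $[1,\Gamma]$. Let $Y_s(\infty)$ be Bernoulli$(1/2)$ and independent of $U$. All other potential outcomes are zero.

**Theorem 3.3.** *There is $c>0$ such that the length $L_n$ of any honest interval satisfies each of the following with $P_0$-probability at least $1-2\alpha-o(1)$.*

*(a) Even if adoption times in $[0,t_{\max}]$ are observed exactly, $L_n\ge n^{-1/2}\exp(c\log n/\log\log n)$.*

*(b) If they are observed on $\mathbb G_n$ with $K_n=o(\log n/\log\log n)$, then $L_n\ge n^{-o(1)}$.*

*(c) If the interval is honest for every finite bound on the hidden bias, then $L_n\ge c$.*

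The optimal length is thus $n^{-1/2+o(1)}$, and it exceeds $n^{-1/2}$ by more than any power of $\log n$. The number of dates required by Assumption 2.3(c) is minimal up to a factor of $\log\log n$.

**Remark 3.1** (*Estimation without $\Gamma$*). Part (c) concerns coverage, and point estimation needs no known bound. Set $\alpha=n^{-2}$, take the smallest integer $\Gamma$ for which $\hat C_n$ is nonempty, and choose any element of it. The sets increase with $\Gamma$. By Theorems 3.1 and 3.2, applied at any valid integer bound, this element is within $n^{-1/2+o(1)}$ of $Y^\infty$ with probability at least $1-2n^{-2}$. ∎

## 4 Implementation and Related Discussion

The procedure can be summarized as follows.

**Algorithm 4.1.**

**Step 1:** For a compatible array $y$ and a design $\theta$, compare (3) with its distribution under draws from (1).

**Step 2:** Keep $y$ if the resulting $p$-value exceeds $\alpha$ for some $\theta\in\Theta_\Gamma$.

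**Step 3:** Report the range of (2) over the arrays kept.

Only the values of $\Lambda$ on $\mathbb G_n$ matter, so the optimization is finite-dimensional. It is not convex, and we make no claim of computational efficiency.

### 4.1 Choice of $S_n$

Theorem 3.1 holds for any statistic, including one built from synthetic control residuals. Such a statistic can be combined with (3) by intersecting the two confidence sets, each at level $\alpha/2$. This preserves both coverage and the rate. The polynomials in $\mathcal G_n$ serve only to handle time-varying covariates, whose relation to $U_i$ is unrestricted.

### 4.2 Robustness to Misspecification

The hidden covariate may be allowed to change smoothly over time. Fix $\Omega\ge0$. Let $\mathcal U$ be the set of functions $u:\mathbb R\to[0,\log\Gamma]$ that are band-limited to $[-\Omega,\Omega]$. Equivalently, $u$ extends to an entire function with $|u(z)|\le e^{\Omega|\operatorname{Im}z|}\log\Gamma$. Replace (1) by
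$$P\{T_i>t\mid\mathcal F_n\}=H(A(t,X_i),U_i),\qquad H(z,u)=\exp\Big\{-\int_0^ze^{u(v)}dv\Big\},\qquad U_i\in\mathcal U,\tag{5}$$
and enlarge $\Theta_\Gamma$ accordingly. Each unit now has an infinite-dimensional hidden characteristic, and hazards need not be proportional.

**Theorem 4.1.** *Under (5), for all finite $\Gamma$ and $\Omega$, Theorem 3.1 holds unchanged, and Theorem 3.2 holds with $r_n=O(n^{-\kappa})$ for some $\kappa>0$ depending only on $(\Gamma,\Omega,\mathbb B,d,t_{\max},a)$.*

Neither (1) nor (5) allows the hazard to respond freely to unobserved transitory shocks, and our results do not cover selection of that kind.

### 4.3 Relationship to Other Methods

Under (1), given that the first adoption occurs at time $t$, the first adopter is unit $i$ with probability proportional to $\exp(X_{i,\lceil t\rceil}'\beta+U_i)$. Setting $U_i=0$ gives the weights of Shaikh and Toulis (2021). Setting $\beta=0$, with two-valued $U_i$, gives those of Firpo and Possebom (2018).

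Li et al. (2001) introduce a sensitivity analysis with a hidden covariate in the hazard of treatment, and Heng et al. (2024) study sensitivity analysis in matched studies with general treatments. Worst-case $p$-values and the inversion of tests over imputed untreated outcomes are taken from Rosenbaum (1987, 2001).

Laplace transforms are a standard tool for identifying mixed proportional hazards models (Elbers and Ridder, 1982), and Arellano and Bonhomme (2017) use analytic extrapolation to identify a selection model. Eckles et al. (2020) balance a latent confounder without modelling outcomes, but require a known conditional distribution for the running variable. Its counterpart here is unknown. Ishimaru (2026) removes parallel trends by treating repeated outcomes as measurements of the hidden characteristic, under conditional independence and completeness conditions. Our results need no pre-treatment outcomes.

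## 5 Concluding Remarks

Under a Cox model for staggered adoption, time-invariant hidden bias of any fixed size costs less than any power of the sample size. This holds with coverage in finite samples and with no model for the outcomes.

The conclusion relies on extrapolation, and so on the adoption model. The proof of Theorem 3.2 uses compactness and gives no explicit form for the $o(1)$ term, and the constants may be large. We have not examined performance in simulations or applications. It remains open whether the factor in Theorem 3.3(a) is sharp, and whether the rate can be attained in polynomial time.

## A Appendix

Throughout, $c$ and $C$ are positive constants that may change from line to line. Notation introduced within a proof is local to it.

### A.1 Proof of Theorem 3.1

By Assumption 2.1, $Y^\infty$ is compatible. Given $\mathcal F_n$, the array $Y^\infty$ and the true design $\theta_0$ are fixed, and $T$ has law $P_{\theta_0}$. The randomization $p$-value at $(Y^\infty,\theta_0)$ is therefore at most $\alpha$ with probability at most $\alpha$. Since $\hat p_n(Y^\infty)$ is at least this $p$-value, the result follows. ∎

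### A.2 Auxiliary Results

We use the following classical facts. For an entire function $h$, let $M_h(r)=\max_{|z|=r}|h(z)|$.

- **(F1)** An entire function of finite order has finitely many finite asymptotic values (Denjoy–Carleman–Ahlfors; Nevanlinna, 1970).
- **(F2)** If $F$ and $h$ are nonconstant and entire, then $M_{F\circ h}(r)\ge M_F(cM_h(r/2))$ for large $r$ (Pólya, 1926).
- **(F3)** If $F$ is nonconstant and of order less than $1/2$, then $\limsup_{r\to\infty}\min_{|z|=r}|F(z)|=\infty$ (Wiman). If $\log M_h(r)=o(r)$ and $h$ is bounded on a line, then $h$ is constant. See Boas (1954) for both.
- **(F4)** If subharmonic functions $\varphi_n$ are locally uniformly bounded above, the upper semicontinuous regularization $\varphi$ of $\limsup\varphi_n$ is subharmonic. Moreover, $\limsup_n\max_K\varphi_n\le\max_K\varphi$ for compact $K$ (Brelot–Cartan and Hartogs; Ransford, 1995). We count the constant $-\infty$ as subharmonic.
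- **(F5)** A function that is holomorphic and bounded by $1$ on a fixed complex neighborhood of a real cube is within $Ce^{-cl}$, on the cube, of its Chebyshev series truncated at total degree $l$ (Bernstein).

Let $m_j(z)=\int e^{vz}d\rho_j(v)$ for $j=1,2$, where $\rho_j$ is a finite nonzero positive measure with compact support in $(0,\infty)$. Let $Z=\mathbb C_1\sqcup\mathbb C_2$ consist of two copies of the plane, and let $f:Z\to\mathbb C$ equal $m_j$ on $\mathbb C_j$. Define
$$V=\{(p,q)\in Z^2:f(p)=f(q)\},\qquad V^\circ=\{(p,q)\in V:f'(p)f'(q)\ne0\}.$$

The set $V^\circ$ is a disconnected Riemann surface, with the common value $f(p)$ as a local coordinate, and $V\setminus V^\circ$ is discrete. Near any of its points, $V$ is a finite union of *branches*. Each branch is parametrized by a disc, $t\mapsto(p(t),q(t))$, with both coordinates nonconstant and the punctured disc mapped into $V^\circ$.

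**Lemma A.1** (*Liouville theorem*). *Let $\varphi$ be subharmonic on $V^\circ$, symmetric, and equal to $-\infty$ on the diagonal. Suppose that*
$$\varphi(p,r)\le\max\{\varphi(p,q),\varphi(q,r)\}\quad\text{whenever }(p,q),(q,r)\in V^\circ.\tag{6}$$
*If $\varphi$ is bounded above on a component $\mathcal C\subset\mathbb C_1\times\mathbb C_2$ of $V^\circ$, then it is constant on $\mathcal C$.*

Condition (6) is essential. The curve $2e^{z_1}=e^{z_2}+e^{2z_2}$ is the homology cover of the thrice-punctured sphere. It is transient (Lyons and McKean, 1984), so it carries nonconstant negative subharmonic functions.

*Proof.* Suppose that $\varphi$ is not constant on $\mathcal C$, and normalize so that $\sup_{\mathcal C}\varphi=0$. By the maximum principle, $\varphi<0$ on $\mathcal C$. Let $R^\circ$ be the union of the components of $V^\circ$ on which $\varphi<0$ everywhere, and let $R$ be its closure in $Z^2$. Locally, $R$ is a union of branches.

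**Step 1: $R$ is an equivalence relation.** Only transitivity needs proof. Let $E$ be the set of critical values and finite asymptotic values of $f$. It is countable by (F1). A path in $\mathbb C\setminus E$ lifts through $f$ from any preimage of its starting point, because a lift can fail only by reaching a critical point or escaping to infinity.

Let $(p,q),(q,r)\in R^\circ$. Moving the three points slightly, we may assume that their common value is not in $E$. Take any $(p',r')$ in the component of $(p,r)$ with value not in $E$. A connected surface stays path connected when countably many points are removed, so the two pairs are joined by a path whose values avoid $E$.

Lifting these values from $q$ gives $q'$ with $(p',q'),(q',r')\in R^\circ$. By (6), $\varphi(p',r')<0$. Thus $\varphi<0$ off a countable subset of the component. The sub-mean inequality and the maximum principle extend this to the whole component, so $R^\circ$ is transitive.

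If $(p,q),(q,r)\in R$, take $q'\to q$ with $q'\neq q$. Since the coordinates of a branch are open maps, there are $p'\to p$ and $r'\to r$ with $(p',q'),(q',r')\in R^\circ$. Hence $(p,r)\in R$.

On each branch of $R$, the negative function $\varphi$ extends subharmonically to the center, where its value is negative. Define $\varphi$ at a point of $R\setminus R^\circ$ as the largest of these finitely many values. Then $\varphi$ is negative and upper semicontinuous on $R$, and equals its upper limit along $R^\circ$. Approximating $(p,r)$ along a sequence that attains this limit, and moving $q$ with it as above, shows that (6) holds on $R$.

**Step 2: the quotient.** Quotients of this kind are familiar from the factorization of entire functions; see Eremenko and Rubel (1996). Let $Q:Z\to\Sigma=Z/R$ be the quotient map, and $Q_j$ its restriction to $\mathbb C_j$. The map $Q$ is open and $R$ is closed, so $\Sigma$ is Hausdorff. It is connected because $\mathcal C\subset R$.

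Near any $p$, choose a coordinate $t$ with $f=f(p)+t^l$. There $R$ consists of the lines $t'=\omega t$, with $\omega$ ranging over a group of roots of unity, of order $l'$ say. The functions $t^{l'}$ are charts that make $\Sigma$ a Riemann surface, and $f=F\circ Q$ with $F$ and $Q$ holomorphic.

Since $F$ is nonconstant, $\Sigma$ is not compact. Since $Q_1$ is nonconstant, $\Sigma$ is not covered by the disc. By uniformization, we may take $\Sigma$ to be $\mathbb C\setminus\{0\}$ or $\mathbb C$.

**Step 3: $\Sigma=\mathbb C$ and $F$ is a polynomial.** Suppose first that $\Sigma=\mathbb C\setminus\{0\}$, and write $Q_j=e^{h_j}$. The Laurent series of $F$ gives $M_{F\circ\exp}(r)\ge ce^r$. Since $\log M_{m_j}(r)=O(r)$, (F2) shows that $h_j$ is affine. Then $\mathcal C$ is a complex line minus a discrete set.

Suppose next that $\Sigma=\mathbb C$ and $F$ is transcendental. By (F2),
$$\log M_F(cM_{Q_j}(r/2))=O(r),$$
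so $\log M_{Q_j}(r)=o(r)$. If $Q_j$ were transcendental, the same bound would force $F$ to have order zero. Now $m_j$ is bounded on the closed left half-plane. By the first part of (F3), the connected image of that half-plane under $Q_j$ would then be bounded. By the second part, $Q_j$ would be constant, which is false. So $Q_1$ and $Q_2$ are polynomials, and $\mathcal C$ is an irreducible algebraic curve minus a discrete set.

In both cases, removing isolated singularities extends $\varphi|_{\mathcal C}$ to a subharmonic function on a compact Riemann surface. It is then constant, contrary to assumption. Hence $\Sigma=\mathbb C$ and $F$ is a polynomial, of degree $k$ say.

**Step 4: a barrier.** We construct a continuous function $N:Z\to[0,\infty)$, tending to infinity at infinity, with two properties.

(i) On $\{N>0\}$, the function $N$ is superharmonic, and it is not harmonic on any open subset.

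(ii) Every $R$-class contains a point $o$ such that $N(o')\le N(p')$ whenever $o'$ is near $o$ and $f(p')=f(o')$.

Let $\rho_1$ be supported in $[v_0,v_1]$ with $v_0>0$. For real $x$, put $L(x)=\log m_1(x)$ and $\sigma^2=L''$. Then $L'$, $L''$ and $L'''$ are the mean, variance and third central moment of a probability measure on $[v_0,v_1]$. Hence
$$v_0\le L'\le v_1,\qquad\int_{\mathbb R}\sigma^2\le v_1,\qquad|(\sigma^2)'|\le v_1\sigma^2.$$
In particular, $\sigma^2(x)\to0$ as $x\to\infty$, and $\sigma^2$ changes by a bounded factor over any unit interval.

Put $b=(\pi k+1)/v_0$. Expanding the exponential about the mean gives, for large $x$ and complex $|w|\le2b+1$,
$$\log m_1(x+w)=L(x)+L'(x)w+O(\sigma^2(x)).\tag{7}$$

Define $\xi(p)=L^{-1}(\log|f(p)|)$ on $Z$, with $\xi=-\infty$ at zeros of $f$. It depends only on $f(p)$. On $\mathbb C_1$ we have $\xi(z)\le\operatorname{Re}z$, because $|m_1(z)|\le m_1(\operatorname{Re}z)$. On $\mathbb C_2$ we have $\xi(z)\le C_1\max(1,|z|)$ for some $C_1$.

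Fix a large $x_0$ and consider the half-strip
$$S'=\{z=x+iy\in\mathbb C_1:x>x_0,\ |y|<2b\}.$$
On $S'$, (7) and Cauchy's estimates give the first two relations in
$$\xi=x+O(\sigma^2(x)),\qquad\nabla\xi=(1,0)+O(\sigma^2(x)),\qquad\nabla^2\xi\le0,\tag{8}$$
where $\nabla^2$ is the Laplacian. The third holds because $\log|m_1|$ is harmonic on $S'$ and $L^{-1}$ is concave.

Let $S=S'\cap\{|y|<b\}$. We claim that $S$ meets every class on which $|f|$ is large enough. By (7) and Rouché's theorem, for large $x$ and $|\vartheta|\le\pi k$, the equation $\log m_1(x+w)=L(x)+i\vartheta$ has a unique solution with $|w|<b$, and it is continuous in $\vartheta$. This gives a path in $S$ whose values go $k$ times around the circle of radius $m_1(x)$. For large $x$, the preimage of this circle under $F$ is a single curve covering it $k$ times. The image of the path under $Q$ is therefore that whole curve, which proves the claim.

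The remaining classes lie in a compact subset of $\Sigma$. Since $Q$ is open and onto, they all meet some fixed bounded open set $Z_0\subset Z$.

Now define a function $D$ on $Z$. On $\mathbb C_2$, let $D=C_1|z|$. On $\mathbb C_1\setminus S'$, let $D$ be the distance to the segment $[-2ib,2ib]$. On $S'$, where that distance equals $x$, let
$$D=x+\chi(y)(\xi-x).$$
Here $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $[-b,b]$, and has compact support in $(-2b,2b)$.

Outside a bounded set, $D$ has a locally Lipschitz gradient and $D\ge\xi$. On $S$ we have $D=\xi$. By (8), on $S'$,
$$\nabla^2D\le C_2\sigma^2(D),\qquad|\nabla D|^2\ge1/2$$
for some $C_2$. Off $S'$, direct calculation gives $\nabla^2D\le|\nabla D|^2/D$ almost everywhere, with $\nabla D\neq0$.

For a large $r_0$, let $g(r)=0$ when $r\le r_0$, and otherwise let
$$g(r)=\int_{r_0}^r\frac1t\exp\Big\{\frac1t-2C_2\int_{r_0}^t\sigma^2\Big\}dt.$$
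Because $\sigma^2$ is integrable, $g(r)\to\infty$. Put $N=g(D)$, taking $r_0$ so large that $N$ vanishes on $Z_0$ and near the bounded exceptional set above, and that $\xi\le r_0$ on that set. Almost everywhere on $\{N>0\}$,
$$\nabla^2N=g'(D)\Big\{\nabla^2D-\Big(\frac1D+\frac1{D^2}+2C_2\sigma^2(D)\Big)|\nabla D|^2\Big\}<0.$$
This proves (i).

For (ii), choose $o$ in $Z_0$ or in $S$. In the first case, $N(o')=0$. In the second,
$$N(o')=g(\xi(o'))=g(\xi(p'))\le N(p').$$

**Step 5: the contradiction.** For $\eta>0$, the function
$$\Phi(p,q)=\varphi(p,q)-\eta\max\{N(p),N(q)\}$$
is upper semicontinuous on $R$ and tends to $-\infty$ at infinity. It therefore attains a finite maximum, at $(p,q)$ say. Let $o$ be the point given by (ii) in the class of $p$ and $q$. By (6) and (ii), the maximum is also attained at $(p,o)$ or at $(q,o)$. Say it is attained at $(p,o)$.

Take a branch $(p(t),o(t))$ of $R$ on which the extension of $\varphi$ has the value $\varphi(p,o)$ at the center. By (ii), $\Phi=\varphi-\eta N(p(t))$ for small $t$.

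If $N(p)>0$, this function is subharmonic and has an interior maximum, so it is constant. Then $N(p(t))$ is both subharmonic and superharmonic, contradicting (i). Hence $N(p)=N(o)=0$.

It follows that $\Phi\le-c_0$ on $R$, where $-c_0<0$ is the maximum of $\varphi$ on the compact set $R\cap\{N=0\}^2$. The constant $c_0$ does not depend on $\eta$. Letting $\eta\downarrow0$ gives $\varphi\le-c_0$ on $\mathcal C$, contradicting $\sup_{\mathcal C}\varphi=0$. ∎

For $B>1$, let $I=[-B,B]$. Let $\mathcal M_B$ be the set of functions $\int e^{vz}d\rho(v)$ with $\rho$ a positive measure on $[1/B,B]$ of mass in $[1/B,1]$. This family is compact under locally uniform convergence. Its members are increasing bijections from $\mathbb R$ onto $(0,\infty)$, with derivatives uniformly bounded below on compact intervals. By the inverse function theorem, the maps $m_2^{-1}\circ m_1$ with $m_1,m_2\in\mathcal M_B$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $I$.

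**Lemma A.2** (*Extrapolation across two time scales*). *Let $m_{1,n},m_{2,n}\in\mathcal M_B$, and let $G_{1,n},G_{2,n}$ be entire with modulus at most $e^{B|z|}$. Put*
$$h_n=G_{1,n}-G_{2,n}\circ m_{2,n}^{-1}\circ m_{1,n}.$$
*Let $e_n=n^{-1/2+o(1)}$ and $c_1>0$. Suppose that, for every positive integer $J\le c_1\log n$, there are $J$ points of $I$, at mutual distance at least $c_1/J$, at which $|h_n|\le e_n$. Then $\sup_I|h_n|\le n^{-1/2+o(1)}$.*

*Proof.* Otherwise $\sup_I|h_n|\ge n^{-1/2+\delta}$ along a subsequence, for some $\delta>0$. Pass to a further subsequence along which $m_{j,n}\to m_j$. Define $f$ and $V^\circ$ from $(m_1,m_2)$, and let $f_n$ and $G_n$ equal $m_{j,n}$ and $G_{j,n}$ on $\mathbb C_j$.

On any compact set of noncritical points of $f$, and for large $n$, the equation $f_n(\iota_n(p))=f(p)$ has a unique solution near $p$. The map $\iota_n$ is holomorphic and converges to the identity. Hence
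$$D_n(p,q)=G_n(\iota_n(p))-G_n(\iota_n(q))$$
is eventually defined, holomorphic and uniformly bounded near any compact subset of $V^\circ$.

Let $\psi=m_2^{-1}\circ m_1$. Choose a connected complex neighborhood $W$ of $I$ such that $z\mapsto(z,\psi(z))$ maps $W$ into a compact subset of one component $\mathcal C\subset\mathbb C_1\times\mathbb C_2$. Put $k_n(z)=D_n(z,\psi(z))$. For real $z$, we have $k_n(z)=h_n(\iota_n(z))$.

Choose $\varrho>0$ such that $W$ contains the $6\varrho$-neighborhood of $I$. Partition $I$ into $l$ intervals of length at most $\varrho$, and let $J=\lfloor\delta'\log n\rfloor$ with $0<\delta'\le c_1/l$. Apply the hypothesis with $lJ$ points. One interval contains $J$ of them, and along a subsequence it is always the same interval, with midpoint $z_0$.

Their preimages $z_1,\dots,z_J$ under $\iota_n$ are real, lie within $\varrho$ of $z_0$, and have gaps at least $c_2/J$, where $c_2=c_1/(2l)$. On the disc $|z-z_0|\le\varrho$, the absolute values of their Lagrange basis polynomials sum to at most
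$$\sum_{j=1}^J\frac{(2\varrho J/c_2)^{J-1}}{(j-1)!\,(J-j)!}\le C_0^J,$$
where $C_0$ does not depend on $\delta'$. We may therefore take $\delta'\log C_0<\delta$. Hermite's formula for the interpolation error gives
$$\max_{|z-z_0|\le\varrho}|k_n|\le C_0^Je_n+2^{1-J}\max_{|z-z_0|=5\varrho}|k_n|.\tag{9}$$

Along the final subsequence, let $\varphi$ be the upper semicontinuous regularization of $\limsup\log|D_n|/\log n$. It is subharmonic by (F4), nonpositive, symmetric, and $-\infty$ on the diagonal. The identity $D_n(p,r)=D_n(p,q)+D_n(q,r)$ gives (6). Regularization preserves (6), because the three points can be moved together through their common value.

By Lemma A.1, $\varphi$ equals a constant $\gamma$ on $\mathcal C$. By (F4), $|k_n|\le n^{\gamma+o(1)}$ on compact subsets of $W$, so $\gamma\ge-1/2+\delta$. But (9) then gives, for $|z-z_0|<\varrho$,
$$\varphi(z,\psi(z))\le\max\{-1/2+\delta'\log C_0,\ \gamma-\delta'\log2\}<\gamma.$$
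This is a contradiction. ∎

Since Lemma A.2 applies to arbitrary sequences, its conclusion is uniform for given $B$, $c_1$ and $(e_n)$.

### A.3 Proof of Theorem 3.2

It suffices to treat large $n$, since $\Delta_n\le1$. All constants below are uniform over the quantities allowed by the theorem.

**Step 1: concentration.** The polynomials in the definition of $\mathcal G_n$ form a space of dimension $d_n\le(1+\log^2n)^{dt_{\max}}$. For fixed $y$, Sauer's lemma shows that $\mathcal G_n$ selects at most $(n+1)^{2d_n+s}$ subsets of the units. Hoeffding's inequality and a union bound give, for every $y$ and $\theta$,
$$P_\theta\{S_n(T^*,y,\theta)>\epsilon_n\}\le n^{-2},\qquad\epsilon_n=C\sqrt{d_n\log n/n}=n^{-1/2+o(1)}.$$

Write $y^2=Y^\infty$, and let $\theta_2$ be the true design. We work on the event $S_n(T,y^2,\theta_2)\le\epsilon_n$, which has probability at least $1-n^{-2}$. Take any $y^1\in\hat C_n$. Since $\alpha\ge n^{-2}$, some $\theta_1\in\Theta_\Gamma$ satisfies $S_n(T,y^1,\theta_1)\le\epsilon_n$.

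For $j=1,2$, let $\beta_j,\Lambda_j,A_j$ and $u_{j,i}$ refer to $\theta_j$. Put $v_{j,i}=e^{u_{j,i}}$ and
$$\mu^j_t[g]=\frac1n\sum_ig(X_i,y^j_i)\exp\{-v_{j,i}A_j(t,X_i)\}.$$
Both arrays are compatible, so $y_i^1=y_i^2$ when $T_i>s$. Therefore, for $t\in\mathbb G_n$ and $g\in\mathcal G_n$,
$$|\mu^1_t[g]-\mu^2_t[g]|\le2\epsilon_n\quad\text{if }t\ge s\text{ or }g\text{ depends only on }x.\tag{10}$$

It remains to bound this difference by $n^{-1/2+o(1)}$ for all $t\in\mathbb G_n$ and $g=1\{y\ge w\}$. The bound on $\Delta_n(y^1,y^2)$ then follows on adding $2\epsilon_n$.

**Step 2: extrapolation from one period.** Taking $g=1$ and $t=t_{\max}$ in (10), Assumption 2.3(a) gives $\Lambda_1(t_{\max})\le C$. Let $k$ be the period in Assumption 2.3(b), and put
$$b_j(x)=A_j(k-1,x),\qquad c_j(x)=e^{x_k'\beta_j},\qquad z_j(t)=\Lambda_j(k-1)-\Lambda_j(t),$$
$$G_j(z;g)=\frac1n\sum_ig(X_i,y_i^j)\exp\{-v_{j,i}(b_j(X_i)-c_j(X_i)z)\}.$$
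Then $\mu^j_t[g]=G_j(z_j(t);g)$ for $t\in[k-1,k]$.

Fix $B$ so large that $m_j=G_j(\cdot\,;1)\in\mathcal M_B$ and that $|b_j(x)-A_j(t,x)|/c_j(x)\le B-1$ for all $x$ and $t$. Put
$$\psi=m_2^{-1}\circ m_1,\qquad h(z;g)=G_1(z;g)-G_2(\psi(z);g).$$
For a grid date $t\in[k-1,k]$, (10) with $g=1$ gives $|\psi(z_1(t))-z_2(t)|\le C\epsilon_n$. Using (10) again,
$$|h(z_1(t);g)|\le C\epsilon_n\quad\text{for all }g\in\mathcal G_n.$$

We check that these points are well spread. Let $J\le a^2(\log n)/2$. The measure of $\{\lambda\ge a\}\cap(k-1,t]$ rises from $0$ to at least $a$ over the period, in grid steps of at most $1/K_n\le a/(2J)$. For $l=1,\dots,J$, let $t_l$ be the first grid date at which it reaches $la/J$. Then
$$\Lambda_2(t_{l+1})-\Lambda_2(t_l)\ge a^2/(2J).$$
Since $\psi$ is uniformly Lipschitz on $I$ and $J\epsilon_n\to0$, the points $z_1(t_l)$ are at mutual distance at least $c/J$. Lemma A.2 now yields
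$$\sup_{g\in\mathcal G_n}\sup_{z\in I}|h(z;g)|\le e_n,\tag{11}$$
for a sequence $e_n=n^{-1/2+o(1)}$, which we take to be at least $\epsilon_n$.

**Step 3: a different point for each unit.** Fix any $t\in\mathbb G_n$, and define
$$\zeta(x)=\frac{b_1(x)-A_1(t,x)}{c_1(x)},\qquad\tilde A(x)=b_2(x)-c_2(x)\psi(\zeta(x)).$$
The functions $\zeta$ and $\tilde A-A_2(t,\cdot)$ are holomorphic and uniformly bounded on a fixed neighborhood of the covariate cube. By (F5), there are real polynomials $q$ and $p_0$, respectively, of degree at most $(\log n)^2$, that approximate them to within $1/n$ on the cube. In particular, $q(X_i)\in I$.

Consider the functions
$$f_{1,i}(z)=e^{-v_{1,i}(b_1(X_i)-c_1(X_i)z)},\qquad f_{2,i}(z)=e^{-v_{2,i}(b_2(X_i)-c_2(X_i)\psi(z))}.$$
They are holomorphic and uniformly bounded near $I$. Let $P_l$ be the Chebyshev polynomials of $I$. The $l$th Chebyshev coefficient of a function is its integral against a signed measure $\omega_l$ on $I$ of total variation at most $2$. By (F5),
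$$f_{j,i}(\zeta(X_i))=\sum_{l\le C\log n}P_l(q(X_i))\int f_{j,i}\,d\omega_l+O(1/n).\tag{12}$$

Now let $g=1\{p(x)\ge0,\ y\ge w\}$, with a single polynomial $p$ of the permitted degree. We have
$$P_l(q)=P_l(-B)+\int_IP_l'(v)1\{q\ge v\}\,dv,\qquad\int_I|P_l'|=2l.$$
Each function $g\,1\{q\ge v\}$ belongs to $\mathcal G_n$, and $h$ is linear in $g$. Hence (11) gives $|h(z;g\,P_l(q))|\le(2l+1)e_n$ on $I$.

Multiply (12) by $g(X_i,y^j_i)$, average over $i$, and subtract the case $j=2$ from the case $j=1$. The result is
$$\Big|\mu^1_t[g]-\frac1n\sum_ig(X_i,y^2_i)e^{-v_{2,i}\tilde A(X_i)}\Big|\le e_n',\qquad e_n'=Ce_n\log^2n.\tag{13}$$

**Step 4: replacing $\tilde A$ by $A_2$.** Put
$$\delta_i=e^{-v_{2,i}A_2(t,X_i)}-e^{-v_{2,i}\tilde A(X_i)}.$$
Apply (10) and (13) to $g=1$ and to $g=1\{p_0\ge0\}$, both of which depend only on $x$. This gives
$$\Big|\frac1n\sum_i\big(2\cdot1\{p_0(X_i)\ge0\}-1\big)\delta_i\Big|\le Ce_n'.$$
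The $i$th term equals $|\delta_i|$ unless $|\tilde A(X_i)-A_2(t,X_i)|\le1/n$, in which case $|\delta_i|\le C/n$. Hence $n^{-1}\sum_i|\delta_i|\le Ce_n'$.

Combining this with (13) for $g=1\{y\ge w\}$ gives
$$|\mu^1_t[g]-\mu^2_t[g]|\le Ce_n'=n^{-1/2+o(1)},$$
as required.

Finally, write $y_{i,t}=\int_0^11\{y_{i,t}\ge v\}dv$ and $1\{t_0<T_i\le t_1\}=1\{T_i>t_0\}-1\{T_i>t_1\}$. Substituting any $y\in\hat C_n$ for $Y^\infty$ thus changes (2) by at most $2r_nn/N$, which gives the bound on the length. The claim about the test follows by taking $y=Y$. ∎

### A.4 Proof of Theorem 3.3

We use a two-point argument. Suppose that $P_n$ is an i.i.d. model under which the interval is honest, and that the laws of the $n$ observations under $P_0$ and $P_n$ are at total variation distance $o(1)$. Under either law, $\tau_n$ is within $n^{-1/2}\log n$ of its mean with probability tending to one. Hence, with $P_0$-probability at least $1-2\alpha-o(1)$,
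$$L_n\ge|E_{P_0}\tau_n-E_{P_n}\tau_n|-2n^{-1/2}\log n.\tag{14}$$

Write $W=Y_s(\infty)$. In all the models below the other potential outcomes are zero, so $E\tau_n=-P\{W=1,T\le s\}$.

For (a) and (b), modify $P_0$ only by setting $P\{W=1\mid e^U=v\}=1/2+h(v)$ with $|h|\le1/2$. This leaves the law of $T$ unchanged and adds
$$F(t)=\frac1{\Gamma-1}\int_1^\Gamma h(v)e^{-vt}dv$$
to $P\{W=1,T>t\}$. The means in (14) then differ by $|F(0)-F(s)|$.

Given $t_1,\dots,t_J\in[s,t_{\max}]$, put $b=(\Gamma-1)/(J+1)$ and write
$$\prod_{j=1}^J(x-e^{-bt_j})=\sum_{l=0}^Jc_lx^l,\qquad|c_l|\le2^J.$$
Let $h=\eta c_l$ on $[1+lb,1+(l+1)b)$, where $0<\eta\le2^{-J-1}$. Then
$$F(z)=\frac{\eta}{\Gamma-1}\Big(\int_1^{1+b}e^{-vz}dv\Big)\prod_{j=1}^J(e^{-bz}-e^{-bt_j}).$$
By the choice of $\eta$, the value $F(0)$ can be any number in $(0,(c/J)^{J+1}]$.

**(a)** Take every $t_j=t_{\max}$, and let
$$J=\Big\lfloor\frac{\log n}{4\log\log n}\Big\rfloor,\qquad\rho=1-\frac{s}{t_{\max}},\qquad F(0)=n^{-1/2}\rho^{-J/2}.$$
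This is allowed for large $n$, because $(c/J)^{J+1}=n^{-1/4+o(1)}$.

The function $(e^{-bz}-e^{-bt_{\max}})/(1-e^{-bt_{\max}})$ is convex, so it lies in $[0,\rho]$ on $[s,t_{\max}]$. Its derivative is bounded there, uniformly in $J$. On that interval, therefore,
$$|F|\le F(0)\rho^J,\qquad|F'|\le CJF(0)\rho^J.$$

Also $F(t_{\max})=0$, and the density of $T$ is bounded below on $[0,t_{\max}]$. The chi-squared divergence for one observation is thus at most $CJ^2F(0)^2\rho^{2J}=CJ^2\rho^J/n=o(1/n)$. So (14) applies, and the means differ by at least $F(0)/2$ for large $n$. This proves (a).

**(b)** Let $t_1,\dots,t_J$ be all the grid dates in $[s,t_{\max}]$. Then $F$ vanishes at each of them, so the observed laws coincide and $F(s)=0$. Since $J\log J=o(\log n)$, we may take $F(0)=(c/J)^{J+1}=n^{-o(1)}$ in (14).

**(c)** Let $p=P_0\{T\le s\}$. With probability $p$, let $e^U=\Gamma'$ and $W=0$. Otherwise let $e^U=1$ and let $W$ be Bernoulli$(1/2)$. Define $\Lambda$ by
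$$pe^{-\Gamma'\Lambda(t)}+(1-p)e^{-\Lambda(t)}=P_0\{T>t\},$$
so that the law of $T$ is unchanged. At $t=s$ this reads
$$pe^{-\Gamma'\Lambda(s)}=(1-p)(1-e^{-\Lambda(s)})=:\epsilon.$$
Considering separately the cases $\Lambda(s)\ge\Gamma'^{-1/2}$ and $\Lambda(s)<\Gamma'^{-1/2}$ shows that $\epsilon\to0$ as $\Gamma'\to\infty$.

The law of one observation is within $\epsilon$ of its law under $P_0$ in total variation. Moreover $|E\tau_n|\le\epsilon$, whereas $E_{P_0}\tau_n=-p/2$. Choose $\Gamma'$ so that $\epsilon\le n^{-2}$ and apply (14). ∎

### A.5 Proof of Theorem 4.1

The proof of Theorem 3.1 is unchanged. In Section A.3, replace $e^{-v_{j,i}z}$ by $H(z,u_{j,i})$.

The functions $H(\cdot,u)$, $u\in\mathcal U$, are entire and locally uniformly bounded. On $\mathbb R$ they lie between $e^{-z}$ and $e^{-\Gamma z}$, and their derivatives are uniformly negative on compact intervals. Hence the $m_j$ and $G_j$ are locally uniformly bounded entire functions, and the $m_j$ have the properties listed before Lemma A.2, as do their limits. Apart from Lemma A.2 itself, Section A.3 uses nothing else. It therefore suffices to prove (11) with $e_n=n^{-\kappa'}$ for some $\kappa'>0$.

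If no such $\kappa'$ exists, there is a subsequence along which $\sup_I|h_n|\ge n^{-o(1)}$. Follow the proof of Lemma A.2 with $\delta=1/2$. The function $\varphi(z,\psi(z))$ is subharmonic and nonpositive on $W$, and by (F4) it attains the value $0$ there. By the maximum principle it is identically zero on $W$. This replaces the appeal to Lemma A.1, and (9) gives the same contradiction with $\gamma=0$. ∎
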